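\documentclass[runningheads,envcountsame]{llncs}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\prob}[1]{\textup{\textsc{LS-CSP}}\ensuremath{(#1)}}
\newcommand{\dist}{\textup{dist}}
\newcommand{\rep}{\textup{rep}}
\newcommand{\cl}{\textup{cl}}
\newcommand{\up}{\textup{up}}

\begin{document}

\title{Losing weight over any finite domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Losing weight over any finite domain}
\institute{}
\maketitle

\begin{abstract}
Given a solution of a constraint satisfaction problem (CSP), we ask whether
changing at most $k$ variables can produce a lighter solution. Krokhin and Marx
determined the parameterized complexity of this question for Boolean
constraints and Hamming weight. We determine it for every finite domain, every
assignment of weights to the values, and every finite set of allowed relations.
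The border is drawn by one condition, which we call convexity: roughly, a
solution lying between two optimal solutions must itself be optimal. If the
condition holds, the problem can be solved in time $k^{O(k)}n^{O(1)}$. If it
fails, the problem is W[1]-hard. The condition is decidable, and in the Boolean
case it yields exactly the two tractable classes of Krokhin and Marx.
\end{abstract}

\section{Introduction}

A local search algorithm repeatedly replaces its current solution by a better
one nearby. Allowing changes to $k$ variables at a time lets it escape from
more local optima as $k$ grows, but trying all such changes takes $n^{O(k)}$
time per step. One would therefore like to know for which problems the
neighborhood can be searched substantially faster.

The constraint satisfaction problem (CSP) makes it possible to ask this for
many problems at once. An instance has variables that range over a finite
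domain and constraints that restrict their joint values. If every value has a
weight, one can look for a solution of least total weight. On two values this
is {\sc Min-Ones}. On larger domains it is known as the minimum solution
problem~\cite{JKN08,Uppman13}, and it includes integer programming with bounded
variables and sum coloring with a fixed number of colors.

A classification in the style of Schaefer~\cite{Schaefer78} gives the complexity
of such a problem for each set $\Gamma$ of permitted relations. Passing from two
values to an arbitrary finite domain has usually required new methods. For
satisfiability it took until the work of Bulatov~\cite{Bulatov17} and
Zhuk~\cite{Zhuk20}. In the parameterized setting, Marx~\cite{Marx05} classified
the problem of finding a Boolean solution with exactly $k$ ones, and Bulatov and
Marx~\cite{BM14} extended this to larger domains under the assumption that
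$\Gamma$ is closed under substitution of constants.

Local search with the radius $k$ as the parameter has been studied for the
traveling salesman problem~\cite{Marx08}, for {\sc Sat} and {\sc Max
Sat}~\cite{Szeider11}, and for graph problems such as {\sc Vertex
Cover}~\cite{FFLRSV12,GKOSS12,KM26}. The closest result to ours is the dichotomy
of Krokhin and Marx~\cite{KM12}. For Boolean constraints and Hamming weight,
they proved that the search for a lighter solution is fixed-parameter tractable
if all relations are Horn or all are flip separable, and W[1]-hard otherwise.
More recently, Anand et al.~\cite{Anand25} obtained a dichotomy for symmetric
Boolean predicates in a different model, where distance is measured between
sets of constraints. We know of no earlier classification beyond the Boolean
domain.

In this paper we extend the dichotomy of Krokhin and Marx to all finite domains
and all weight functions, with no assumption on the finite set $\Gamma$
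(Theorem~\ref{thm:main}). The tractable cases are described by a single
property of optimal solutions, called convexity, and this property is decidable
(Theorem~\ref{thm:decide}). When there are only two different weights, as for
Hamming weight on any domain, the running time is single-exponential in $k$.
Thus the Boolean theorem is recovered together with its running time. Krokhin
and Marx also classified the polynomial-time solvable Boolean cases; we do not
extend that second result.

Both sides of the proof need an additional idea. Our algorithm refines the
branching on violated constraints used in~\cite{KM12,BM14}. We show that, under
convexity, no proper part of a best shortest improvement can change the weight
while giving a solution. A counting argument over an intersection-closed family
of such parts then shows that the whole improvement can be recovered from one
of its variables. For hardness, the obstacle is that a gadget on a large domain
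may have many unintended solutions. We do not try to exclude them. Instead, we
choose a smallest gadget and replicate its two halves in an extremal ratio,
after which no unintended solution does better than the intended one.

Section~\ref{sec:prelim} defines the problem and convexity.
Section~\ref{sec:fpt} proves the dichotomy. Section~\ref{sec:convex} shows how
to test convexity and works out two special cases, whose proofs are given in
the appendix.

\section{Preliminaries}\label{sec:prelim}

\textbf{Weighted CSP.} Throughout, $D$ is a finite set of \emph{values},
$w:D\to\mathbb Z$ is a \emph{weight function} (rational weights can be scaled),
and $\Gamma$ is a finite set of relations on $D$, each of arity at most $r$,
where $r\ge1$. A \emph{$\Gamma$-formula} consists of a finite set $V$ of
variables and a set of constraints $R(x_1,\dots,x_m)$ with $R\in\Gamma$; a
variable may occur several times in a constraint. A \emph{solution} is an
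assignment $f:V\to D$ under which all constraints hold. The \emph{weight} of an
assignment to any set of variables is $w(f)=\sum_x w(f(x))$, and $\dist(f,g)$
counts the variables on which $f$ and $g$ disagree. For fixed $D$, $w$ and
$\Gamma$ we consider the following problem.
\begin{center}
\fbox{\parbox{0.9\linewidth}{
\prob{\Gamma,w}\\[5pt]
\begin{tabular}{rp{0.8\linewidth}}
{\em Input:} & A $\Gamma$-formula $\phi$, a solution $f$ of $\phi$, and an
integer $k\ge1$.\\[3pt]
{\em Question:} & Is there a solution $g$ with $\dist(f,g)\le k$ and
$w(g)<w(f)$?
\end{tabular}}}
\end{center}

A Boolean relation is \emph{Horn} if it is closed under coordinatewise minimum.
A \emph{flip set} of a tuple $s\in R$ is a set of coordinates whose negation
takes $s$ to a tuple of $R$. The relation is \emph{flip separable} if, for any
two flip sets $S_1\subseteq S_2$ of the same tuple, $S_2\setminus S_1$ is a flip
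set of that tuple too.

\begin{theorem}[\cite{KM12}]\label{thm:km}
Let $D=\{0,1\}$ and $w(d)=d$. If all relations of $\Gamma$ are Horn, or all are
flip separable, then \prob{\Gamma,w} is fixed-parameter tractable. Otherwise it
is \textup{W[1]}-hard.
\end{theorem}

A solution is \emph{optimal} if no solution is lighter, and \emph{$1$-optimal}
if no solution at distance $1$ is lighter. An assignment $g$ lies
\emph{between} $f$ and $h$ if $g(x)\in\{f(x),h(x)\}$ for every $x$, that is, if
it is on a shortest path from $f$ to $h$ in the Hamming metric. The next two
definitions supply our criterion.

\begin{definition}
A value is \emph{stable} if it is taken by a $1$-optimal solution of some
$\Gamma$-formula. Let $D^*$ be the set of stable values, and let $\Gamma^*$ be
$\Gamma$ together with the unary relations $\{d\}$ for $d\in D^*$. A variable
constrained by $\{d\}$ is \emph{pinned} to $d$.
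\end{definition}

\begin{definition}
The pair $(\Gamma,w)$ is \emph{convex} if, in every $\Gamma^*$-formula, every
solution that lies between two optimal solutions is optimal.
\end{definition}

Here are some examples.
\begin{itemize}
\item Suppose that $w$ is injective and every relation is closed under taking
the lighter of two values in each coordinate. Then a formula has at most one
optimal solution, so the pair is convex. This generalizes the Horn case.

\item If $g$ lies between $f$ and $h$, let $g'$ make the opposite choice between
$f(x)$ and $h(x)$ at each $x$. Call a relation \emph{rectangular} if it contains
$g'$ whenever it contains such $f,g,h$. This is invariance under the partial
Maltsev operation (see~\cite{LW18}), and on $\{0,1\}$ it is flip separability.
If all relations of $\Gamma$ are rectangular, then so is the solution set of
every $\Gamma^*$-formula. Since $w(g)+w(g')=w(f)+w(h)$, the pair is convex for
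every $w$. Linear equations over finite abelian groups belong here.

\item The two mechanisms can be mixed. Let $D=\{0,1\}^2$, let $w$ count the
ones, and let $\Gamma$ consist of the relation that imposes $x\to y$ on the
first bits and $x\ne y$ on the second bits. Optimality and betweenness pass to
each bit separately, so the pair is convex, although it belongs to neither of
the previous classes.

\item The clause $x\vee y$ with $w(d)=d$ is not convex, as $(1,1)$ lies between
the optimal solutions $(0,1)$ and $(1,0)$.
\end{itemize}

Pinning cannot be dropped from the definition. Every formula built from the
Boolean relation $z\to(x\vee y)$ has a unique optimal solution, yet the problem
is hard by Theorem~\ref{thm:km}. Nor can we allow pinning to all values. Let
$D=\{0,1,2,3\}$ and $w(d)=d$, and let $R(x,y,z)$ hold if $z=0$, or if $z=3$ and
$(x,y)\in\{(1,2),(2,1),(2,2)\}$. Pinning $z$ to $3$ would violate the condition.
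However, \prob{\{R\},w} is trivial: a $3$ can always be changed to $0$, and once
no $3$ is left, so can any other value.

\medskip\noindent
\textbf{Parameterized complexity.} The parameter is always $k$, and $n$ denotes
the input length. A problem is \emph{fixed-parameter tractable} (FPT) if it can
be solved in time $F(k)n^{O(1)}$ for a computable function $F$. A W[1]-hard
problem is not FPT unless {\sc Clique} is. Our reductions run in polynomial
time and bound the new parameter in terms of the old one, so they transfer both
W[1]-hardness and NP-hardness. Under the Exponential Time Hypothesis (ETH),
cliques of size $s$ cannot be detected in time $F(s)n^{o(s)}$~\cite{CHKX06}.
See~\cite{Cygan15} for background. Hidden constants may depend on $D$, $w$ and
$\Gamma$.

\section{Characterizing fixed-parameter tractability}\label{sec:fpt}

This section proves our main result.

\begin{theorem}\label{thm:main}
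Let $D$ be a finite set, $w:D\to\mathbb Z$, and $\Gamma$ a finite set of
relations on $D$.
\begin{enumerate}
\item If $(\Gamma,w)$ is convex, then \prob{\Gamma,w} can be solved in time
$k^{O(k)}n^{O(1)}$. If in addition $w$ takes at most two values, it can be
solved in time $2^{O(k)}n^{O(1)}$.
\item If $(\Gamma,w)$ is not convex, then \prob{\Gamma,w} is
\textup{W[1]}-hard and \textup{NP}-hard, and under \textup{ETH} it cannot be
solved in time $F(k)n^{o(\sqrt k)}$.
\end{enumerate}
\end{theorem}

We begin with two constructions and a structural lemma that are used on both
sides of the dichotomy.

Let $\phi$ be a formula, and give each variable $x$ a positive integer
\emph{multiplicity} $\mu(x)$. Put $w_\mu(f)=\sum_x\mu(x)w(f(x))$, and call a
solution \emph{$\mu$-optimal} if it minimizes $w_\mu$. The formula $\phi^\mu$
has $\mu(x)$ copies of each variable $x$. For every constraint of $\phi$ and
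every choice of one copy of each of its variables, $\phi^\mu$ imposes the
constraint on the chosen copies. A \emph{transversal} $\tau$ selects one copy of
every variable of $\phi$, and so turns an assignment $h$ of $\phi^\mu$ into an
assignment $h_\tau$ of $\phi$. Then $h$ is a solution exactly when all $h_\tau$
are. The \emph{lift} of an assignment $f$ of $\phi$ gives the value $f(x)$ to
all copies of $x$.

\begin{lemma}\label{lem:mult}
A solution of $\phi$ is $\mu$-optimal if and only if its lift is an optimal
solution of $\phi^\mu$. Consequently, if $(\Gamma,w)$ is convex, then every
solution between two $\mu$-optimal solutions of a $\Gamma^*$-formula is
$\mu$-optimal.
\end{lemma}
\begin{proof}
The lift of a solution $f$ is a solution of weight $w_\mu(f)$. For any solution
$h$ of $\phi^\mu$, the weight $w(h)$ is the average of $w_\mu(h_\tau)$ over all
transversals. Hence the minimum of $w$ on the solutions of $\phi^\mu$ equals the
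minimum of $w_\mu$ on those of $\phi$. The second claim follows because lifting
preserves betweenness.
\qed\end{proof}

By taking a disjoint union of formulas, fix a $\Gamma$-formula $\phi_0$ on
variables $V_0$, a $1$-optimal solution $f_0$ of it, and for each $d\in D^*$ a
variable $z_d\in V_0$ with $f_0(z_d)=d$. Given a satisfiable $\Gamma^*$-formula
$\phi$, form the disjoint union of $\phi$ and $\phi_0$, delete the pinning
constraints of $\phi$, and identify each variable that was pinned to $d$ with
$z_d$. The result is a $\Gamma$-formula $\hat\phi$. Every solution $f$ of $\phi$
combines with $f_0$ into a solution $\hat f$ of $\hat\phi$.

\begin{lemma}\label{lem:stable}
A $1$-optimal solution of a $\Gamma^*$-formula takes only stable values.
\end{lemma}
\begin{proof}
Let $f$ be a $1$-optimal solution of $\phi$. A solution of $\hat\phi$ at
distance $1$ from $\hat f$ changes either a variable of $V_0$ or an unpinned
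variable of $\phi$. It therefore gives a solution of $\phi_0$ at distance $1$
from $f_0$, or a solution of $\phi$ at distance $1$ from $f$. In neither case is
it lighter. So $\hat f$ is a $1$-optimal solution of a $\Gamma$-formula, and it
takes all values that $f$ takes.
\qed\end{proof}

A \emph{descent} consists of a $\Gamma^*$-formula, multiplicities $\mu$, and
solutions $f,g,h$ such that $f$ is $\mu$-optimal, $g$ lies between $f$ and $h$,
and $w_\mu(h)<w_\mu(g)$. In words, the weight drops somewhere along a shortest
path leading away from an optimum. The next lemma extracts a gadget from any
descent.

\begin{lemma}\label{lem:gadget}
If a descent exists, then there are positive integers $p,q$ and a
$\Gamma^*$-formula $\psi$, whose unpinned variables are partitioned into
nonempty sets $X$ and $Y$, with the following properties. Write solutions of
$\psi$ as pairs $(a,b)\in D^X\times D^Y$. There is a solution $(a_0,b_0)$ such
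that, with the \emph{cost} $\alpha(a)=w(a)-w(a_0)$ and the \emph{gain}
$\gamma(b)=w(b_0)-w(b)$:
\begin{enumerate}
\item[\textup{(G1)}] If $(a,b)$ is a solution, then so is $(a,b_0)$, and
$\alpha(a)\ge0$.
\item[\textup{(G2)}] Every solution satisfies $q\gamma(b)\le p\alpha(a)$, and
equality holds for some solution $(a_1,b_1)$ with $\gamma(b_1)>0$.
\item[\textup{(G3)}] Every solution with $\gamma(b)>0$ differs from $(a_0,b_0)$
on all of $X\cup Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mult}, there is a descent $f,g,h$ in a formula $\phi$ with all
multiplicities equal to $1$. Keeping $\phi$ and $f$ fixed, choose $g$ and $h$ so
that $\dist(f,h)$ is as small as possible. Let
\[
X=\{x: g(x)\ne f(x)\},\qquad Y=\{x: h(x)\ne g(x)\}.
\]
Since $g$ lies between $f$ and $h$, these sets partition the set of variables
on which $f$ and $h$ differ. Both are nonempty, because $w(f)\le w(h)<w(g)$.
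Let $a_0$ and $b_0$ be the restrictions of $f$ to $X$ and $Y$.

All values of $f$ are stable by Lemma~\ref{lem:stable}. Pin every variable of
$\phi$ outside $X\cup Y$ to its value under $f$. Then add a second copy of all
constraints, in which each $y\in Y$ is replaced by a new variable pinned to
$f(y)$. Call the result $\psi$. A pair $(a,b)$ solves $\psi$ exactly when both
$(a,b)$ and $(a,b_0)$, extended by $f$, solve $\phi$. The optimality of $f$ now
gives (G1), and it also gives $\gamma(b)\le\alpha(a)$ for every solution.

If $(a,b)$ is a solution with $\gamma(b)>0$, then $f$ and the extensions of
$(a,b_0)$ and $(a,b)$ form a descent in $\phi$. The minimality of $\dist(f,h)$
implies (G3).

Such solutions exist: the restriction of $h$ is one, with gain $w(g)-w(h)$. Let
$(a_1,b_1)$ minimize $\alpha(a)/\gamma(b)$ among them. The minimum is at least
$1$; write it as $q/p$. The inequality in (G2) holds by this choice when
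$\gamma(b)>0$, and by (G1) when $\gamma(b)\le0$.
\qed\end{proof}

\begin{corollary}\label{cor:descent}
The pair $(\Gamma,w)$ is convex if and only if there is no descent.
\end{corollary}
\begin{proof}
A non-optimal solution between two optimal ones gives a descent. Conversely,
suppose that a descent exists. In the formula $\psi$ of Lemma~\ref{lem:gadget},
let $\mu$ be $p$ on $X$, $q$ on $Y$, and $1$ elsewhere. Up to an additive
constant, the weight $w_\mu$ of $(a,b)$ is $p\alpha(a)-q\gamma(b)$. By (G2), both
$(a_0,b_0)$ and $(a_1,b_1)$ are $\mu$-optimal. The solution $(a_1,b_0)$ lies
between them and is not $\mu$-optimal, since $p\alpha(a_1)=q\gamma(b_1)>0$. By
Lemma~\ref{lem:mult}, the pair is not convex.
\qed\end{proof}

We now turn to the algorithms (Lemmas~\ref{lem:fpt} and~\ref{lem:two}). Consider
an instance $(\phi,f,k)$ on variables $V$. All single changes can be tested in
polynomial time, so we assume that $f$ is $1$-optimal. In particular, its
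values are stable. For an assignment $h$, let $\Delta(h)$ be the set of
variables on which $h$ differs from $f$. For $K\subseteq\Delta(h)$, let $h_K$
agree with $h$ on $K$ and with $f$ elsewhere.

Among the solutions lighter than $f$, consider those closest to $f$, and call
the lightest of these \emph{targets}. Given a target $g$, put $U=\Delta(g)$ and
call $K\subseteq U$ \emph{feasible} if $g_K$ is a solution. Let $\phi_U$ be the
$\Gamma^*$-formula obtained from $\phi$ by pinning all variables outside $U$ to
their values under $f$. A solution of $\phi_U$ that is lighter than $f$ must
have distance exactly $|U|$ from $f$. Hence $g$ is an optimal solution of
$\phi_U$, and every optimal solution of $\phi_U$ is a target.

\begin{lemma}\label{lem:neutral}
If $(\Gamma,w)$ is convex and $g$ is a target, then $w(g_K)=w(f)$ for every
feasible $K\subsetneq U$.
\end{lemma}
\begin{proof}
Since $g_K$ is closer to $f$ than $g$ is, we have $w(g_K)\ge w(f)$. For the other
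inequality, view the same path from its other end. In $\phi_U$, the solution $g$
is optimal and $g_K$ lies between $g$ and $f$. If $w(f)<w(g_K)$, then $g,g_K,f$
is a descent, contrary to Corollary~\ref{cor:descent}.
\qed\end{proof}

Lemma~\ref{lem:neutral} does not by itself show that branching on violated
constraints finds $g$. Every variable of $U$ might lie in a smaller feasible
set, where the branching would stop. Our algorithm therefore also looks at the
constraints violated by small parts of the current change.

\begin{lemma}\label{lem:fpt}
If $(\Gamma,w)$ is convex, then \prob{\Gamma,w} can be solved in time
$k^{O(k)}n^{O(1)}$.
\end{lemma}
\begin{proof}
Fix an order of the constraints of $\phi$. For an assignment $h$ and a set
$P\subseteq\Delta(h)$, the \emph{run of $h$ from $P$} starts with $P_0=P$ and
continues as follows. If $h_{P_i}$ is a solution, the run stops. Otherwise it
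\emph{inspects} the set $S_i$ of variables of the first constraint violated by
$h_{P_i}$, and puts
\[
P_{i+1}=P_i\cup(S_i\cap\Delta(h)).
\]
It also stops if $P_{i+1}=P_i$. Let $I(h)$ be the set of all variables inspected
by the runs of $h$ from sets of size at most $r$. If $|\Delta(h)|<k$, there are
at most $k^r$ such runs, and each inspects at most $k$ sets. Thus
$|I(h)|\le rk^{r+1}$.

The algorithm explores a tree of assignments with root $f$. The children of the
root are all assignments at distance $1$ from $f$. If $1\le|\Delta(h)|<k$, the
children of $h$ are obtained by changing one variable of
$I(h)\setminus\Delta(h)$ to any other value. This applies whether or not $h$ is
a solution. The algorithm accepts if some node is a solution lighter than $f$.
The tree has depth at most $k$, and below the root each node has at most
$r|D|k^{r+1}$ children, which gives the running time. Clearly, only
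yes-instances are accepted.

Now take a yes-instance and a target $g$, so that $|U|\le k$. We show that $g$ is
a node of the tree. A run of $g$ never stops with $P_{i+1}=P_i$, since then
$g_{P_i}$ would agree on $S_i$ with the solution $g$. So the run of $g$ from $P$
ends in a feasible set $\rep(P)\supseteq P$. Call $K\subseteq U$ \emph{closed} if
\[
\rep(P)\subseteq K\quad\text{for all }P\subseteq K\text{ with }|P|\le r.
\]
The set $U$ is closed, and an intersection of closed sets is closed. Hence each
$x\in U$ lies in a smallest closed set $\cl(x)$.

\smallskip
\textbf{Step 1:} every closed set $K$ is feasible. Suppose that $g_K$ violates a
constraint with variable set $S$, and let $P=K\cap S$. Then $|P|\le r$, so
$P\subseteq\rep(P)\subseteq K$. It follows that $g_{\rep(P)}$ agrees with $g_K$ on
$S$ and violates the same constraint. This contradicts the feasibility of
$\rep(P)$.

\smallskip
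\textbf{Step 2:} $\cl(x)=U$ for some $x\in U$. For a closed set $K$, put
\[
\delta(K)=\sum_{x\in U:\ \cl(x)=K}\bigl(w(g(x))-w(f(x))\bigr).
\]
A variable $x$ belongs to a closed set $K$ if and only if $\cl(x)\subseteq K$.
Therefore
\begin{equation}\label{eq:sum}
w(g_K)-w(f)=\sum_{K'\subseteq K,\ K'\text{ closed}}\delta(K').
\end{equation}
For closed $K\ne U$, the left side is $0$ by Step~1 and
Lemma~\ref{lem:neutral}. By induction on $|K|$, we get $\delta(K)=0$ for all
closed $K\neq U$. Taking $K=U$ in~\eqref{eq:sum} now gives
$\delta(U)=w(g)-w(f)<0$. In particular, the sum defining $\delta(U)$ is not
empty.

\smallskip
\textbf{Step 3:} the tree contains $g$. Choose $x$ with $\cl(x)=U$. The
assignment $g_{\{x\}}$ is a child of the root. Suppose that $h=g_K$ is a node,
where $x\in K\subsetneq U$. Then $K$ is not closed, so the run of $g$ from some
$P\subseteq K$ with $|P|\le r$ leaves $K$. Let $i$ be the least index such that
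$P_{i+1}\not\subseteq K$ in this run. For $j<i$ we have $S_j\cap U=S_j\cap K$, and
for $j\le i$ we have $h_{P_j}=g_{P_j}$. Thus the run of $h$ from $P$ also passes
through $P_0,\dots,P_i$ and inspects $S_i$. This set contains a variable
$y\in U\setminus K$, so $g_{K\cup\{y\}}$ is a child of $h$. By induction,
$g_U=g$ is a node.
\qed\end{proof}

Since descents allow arbitrary multiplicities, the proofs of
Lemmas~\ref{lem:neutral} and~\ref{lem:fpt} remain valid with $w_\mu$ in place of
$w$. So the algorithm also works if positive multiplicities are given in binary
as part of the input.

When there are only two weights, the simpler branching algorithm
of~\cite{KM12} is enough. We do not know whether this holds for all convex
pairs.

\begin{lemma}\label{lem:two}
If $(\Gamma,w)$ is convex and $w$ takes exactly two values, then
\prob{\Gamma,w} can be solved in time $(r(|D|-1))^k\,n^{O(1)}$.
\end{lemma}
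\begin{proof}
After shifting and scaling, the weights are $0$ and $1$. Let $\up(h)$ be the
number of variables $x$ with $w(f(x))=0$ and $w(h(x))=1$. In a yes-instance,
choose a target $g$ that minimizes $\up(g)$. Let $M=|V|+1$. Put $\mu(x)=M+1$ if
$w(f(x))=0$, and $\mu(x)=M$ otherwise. Then
\[
w_\mu(h)-w_\mu(f)=M\bigl(w(h)-w(f)\bigr)+\up(h)
\]
for all $h$. As $0\le\up(h)<M$, the target $g$ is a $\mu$-optimal solution of
$\phi_U$.

Let $K\subsetneq U$ be feasible. We have $w(g_K)=w(f)$ by
Lemma~\ref{lem:neutral}, and $w_\mu(g_K)\le w_\mu(f)$ by
Corollary~\ref{cor:descent}. Hence $\up(g_K)=0$. No variable of $K$ becomes
heavier and the total weight is unchanged, so none becomes lighter either. But
some variable $x$ satisfies $w(g(x))<w(f(x))$. The only feasible set containing
this $x$ is therefore $U$.

The algorithm tries every single change of $f$. As long as the current
assignment violates a constraint and fewer than $k$ variables have been changed,
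it picks one violated constraint and branches on a new value for one of its
unchanged variables. There are at most $r(|D|-1)$ branches. If the current
assignment is $g_K$ with $x\in K\subsetneq U$, then it is not a solution, and
every constraint that it violates contains a variable of $U\setminus K$. So one
branch leads from $g_{\{x\}}$ to $g$.
\qed\end{proof}

If $w$ is constant, the answer is always no. This completes the first part of
Theorem~\ref{thm:main}.

For the second part we reduce from {\sc Hall Set}, a problem of Gaspers et
al.~\cite{GKOSS12}. Its input is a bipartite graph with sides $A,B$ and a
parameter $t\ge1$. The question is whether some $S\subseteq A$ satisfies
$|N(S)|<|S|\le t$, where $N(S)$ is the set of neighbors of $S$.

\begin{lemma}[\cite{GKOSS12}]\label{lem:hall}
There is a polynomial-time reduction from {\sc Clique} to {\sc Hall Set} that
maps the clique size $s$ to $t=\binom s2$.
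\end{lemma}

Our reduction uses pinned variables, so we first show how to remove them. The
device of taking $k+1$ copies is from~\cite{KM12}. Stability is what prevents
the copies from contributing an improvement of their own.

\begin{lemma}\label{lem:pins}
There is a polynomial-time reduction from \prob{\Gamma^*,w} to \prob{\Gamma,w}
that does not increase $k$.
\end{lemma}
\begin{proof}
Take an instance $(\phi,f,k)$, where we may assume that $k$ is at most the number
of variables. Let $\mu$ be $k+1$ on $V_0$ and $1$ on the other variables of
$\hat\phi$. Let $\phi'=\hat\phi^{\mu}$, and let $f'$ be the lift of $\hat f$. Each
constraint has at most $(k+1)^r$ copies, so $(\phi',f',k)$ can be constructed in
polynomial time. If $g$ is a lighter solution of $\phi$ within distance $k$ of
$f$, then the lift of $\hat g$ is a lighter solution of $\phi'$ within distance
$k$ of $f'$.

Conversely, let $h$ be a solution of $\phi'$ with $\dist(f',h)\le k$ and
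$w(h)<w(f')$. Every variable of $V_0$ has a copy on which $h$ agrees with $f'$.
Let $\tau$ be a transversal that selects such copies. Then $h_\tau=\hat g$ for a
solution $g$ of $\phi$ with $\dist(f,g)\le k$. Suppose that $h$ changes some copy
of a variable $z\in V_0$. Selecting this copy for $z$, and keeping the rest of
$\tau$, yields a solution of $\phi_0$ at distance $1$ from $f_0$. Since $f_0$ is
$1$-optimal, the copy has not become lighter. Therefore
$w(g)-w(f)\le w(h)-w(f')<0$.
\qed\end{proof}

\begin{lemma}\label{lem:hard}
If $(\Gamma,w)$ is not convex, then there is a polynomial-time reduction from
{\sc Hall Set} to \prob{\Gamma^*,w} with $k=O(t)$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:descent} there is a descent. Fix the gadget $\psi$ and the
integers $p,q$ given by Lemma~\ref{lem:gadget}. Consider an instance of {\sc Hall
Set}. An isolated vertex in $A$ makes it a yes-instance, and isolated vertices
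in $B$ can be deleted, so we assume that there are none.

Each vertex of $B$ receives $p$ disjoint copies of $X$, called
\emph{$X$-blocks}. Each vertex of $A$ receives $q$ disjoint copies of $Y$, called
\emph{$Y$-blocks}. We also take one copy of the pinned variables of $\psi$. For
every edge $uv$ with $u\in A$ and $v\in B$, we impose the constraints of $\psi$ on
every pair consisting of an $X$-block of $v$ and a $Y$-block of $u$. The initial
solution $f$ assigns $a_0$ to all $X$-blocks and $b_0$ to all $Y$-blocks. Finally,
we set
\[
k=t\,(p|X|+q|Y|).
\]

Suppose that $|N(S)|<|S|\le t$. Assign $b_1$ to the blocks of $S$ and $a_1$ to the
blocks of $N(S)$, leaving the other blocks unchanged. Each copy of $\psi$ receives
$(a_1,b_1)$, $(a_1,b_0)$ or $(a_0,b_0)$, and all three are solutions. At most $k$
variables change. By (G2), the weight changes by
\[
|N(S)|\,p\alpha(a_1)-|S|\,q\gamma(b_1)=(|N(S)|-|S|)\,q\gamma(b_1)<0.
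\]

Conversely, let $h$ be a lighter solution with $\dist(f,h)\le k$. Under $h$, every
$X$-block has a cost, which is nonnegative by (G1), and every $Y$-block has a
gain. The total gain exceeds the total cost. For an integer $\theta\ge1$, let
$\mathcal X_\theta$ be the set of $X$-blocks of cost at least $\theta/p$, and let
$\mathcal Y_\theta$ be the set of $Y$-blocks of gain at least $\theta/q$. As costs
and gains are integers, the total cost equals
$\sum_{\theta}|\mathcal X_\theta|/p$ and the total gain is at most
$\sum_\theta|\mathcal Y_\theta|/q$. Hence there is a $\theta$ with
\[
|\mathcal Y_\theta|/q>|\mathcal X_\theta|/p.
\]
Let $S\subseteq A$ be the set of vertices that have a block in
$\mathcal Y_\theta$. By (G2), all $p$ blocks of every vertex of $N(S)$ belong to
$\mathcal X_\theta$. Thus
\begin{equation}\label{eq:hall}
|S|\ \ge\ |\mathcal Y_\theta|/q\ >\ |\mathcal X_\theta|/p\ \ge\ |N(S)|.
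\end{equation}
By (G3), $h$ differs from $f$ on every variable of the blocks in
$\mathcal Y_\theta$ and of the blocks of $N(S)$. Using~\eqref{eq:hall}, we obtain
\[
k\ \ge\ |\mathcal Y_\theta|\,|Y|+p\,|N(S)|\,|X|\ >\ |N(S)|\,(q|Y|+p|X|),
\]
so $|N(S)|<t$. Any subset $S'\subseteq S$ with $|N(S)|+1$ elements now satisfies
$|N(S')|<|S'|\le t$.
\qed\end{proof}

Composing Lemmas~\ref{lem:hall}, \ref{lem:hard} and~\ref{lem:pins} gives a
polynomial-time reduction from {\sc Clique} to \prob{\Gamma,w} with $k=O(s^2)$.
All claims in the second part of Theorem~\ref{thm:main} follow.

\section{Characterizing convexity}\label{sec:convex}

The definitions of stability and convexity range over all formulas. In this
section we show that formulas of bounded size suffice.

\begin{theorem}\label{thm:decide}
There is an algorithm that, given $D$, $w$ and $\Gamma$, decides whether
$(\Gamma,w)$ is convex.
\end{theorem}

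We first compute the stable values, using a weighted variant of Freuder's
substitutability~\cite{Freuder91}. Let $E\subseteq D$. A value $d\in E$ is
\emph{replaceable in $E$} if there is a value $d'\in D$ with $w(d')<w(d)$ and the
following property: for every $R\in\Gamma$ and every tuple of $R$ with all entries
in $E$, changing any set of occurrences of $d$ to $d'$ gives a tuple of $R$.

\begin{lemma}\label{lem:replace}
The set $D^*$ is the union of all sets $E\subseteq D$ in which no value is
replaceable.
\end{lemma}
\begin{proof}
Let $E$ be the set of values taken by a $1$-optimal solution of a
$\Gamma$-formula. If some $d$ were replaceable in $E$ by $d'$, then changing one
variable from $d$ to $d'$ would give a lighter solution. So no value is
replaceable in $E$.

Conversely, suppose that no value is replaceable in $E$. Take two variables
$x_d,y_d$ for each $d\in E$, let $f(x_d)=f(y_d)=d$, and impose all
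$\Gamma$-constraints on these variables that $f$ satisfies. Let $w(d')<w(d)$.
There is a tuple of some $R\in\Gamma$, with entries in $E$, that leaves $R$ when a
certain set of occurrences of $d$ is changed to $d'$. Our formula contains a
constraint that realizes this tuple with $x_d$ at those occurrences and $y_d$ at
the other occurrences of $d$. Thus $x_d$ alone cannot be changed to $d'$, and by
symmetry neither can $y_d$. Hence $f$ is $1$-optimal and $E\subseteq D^*$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:decide}]
By Lemma~\ref{lem:replace} we can compute $\Gamma^*$. We claim that $(\Gamma,w)$
fails to be convex if and only if some $\Gamma^*$-formula with at most $2|D|^2$
variables has, for some multiplicities $\mu$, two $\mu$-optimal solutions with a
solution between them that is not $\mu$-optimal.

The ``if'' direction is Lemma~\ref{lem:mult}. For the converse we merge variables
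as in the indicator construction of~\cite{JCG99}. Let $f,h$ be optimal solutions
of a $\Gamma^*$-formula $\phi$, and let $g$ be a non-optimal solution between
them. Identify all variables $x$ that have the same triple $(f(x),g(x),h(x))$, and
let the multiplicity of a new variable be the number of variables merged into it.
At most $2|D|^2$ triples occur. The solutions of the new formula correspond to
those solutions of $\phi$ that are constant on each merged class, and $w_\mu$
corresponds to $w$. These solutions include $f$, $g$ and $h$, which proves the
claim.

There are finitely many $\Gamma^*$-formulas of this size, and each has finitely
many triples of solutions. For a fixed formula and triple, the requirements on
$\mu$ form a finite system of homogeneous linear inequalities, some of them
strict. Such a system has a solution in positive integers if and only if it has
one in positive rationals, and this can be decided by linear programming.
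\qed\end{proof}

In concrete cases the criterion can often be checked by hand. The following two
statements are proved in the appendix. The first shows that
Theorem~\ref{thm:main} contains Theorem~\ref{thm:km}. The second settles local
search for sum coloring with a fixed set of colors and arbitrary color weights.

\begin{proposition}\label{prop:boolean}
Let $D=\{0,1\}$ and $w(d)=d$. The pair $(\Gamma,w)$ is convex if and only if all
relations of $\Gamma$ are Horn or all are flip separable.
\end{proposition}

\begin{proposition}\label{prop:color}
Let $\ne$ be the disequality relation on $D$. The problem \prob{\{\ne\},w} is
\textup{FPT} if $|D|\le2$ or $w$ is constant, and \textup{W[1]}-hard otherwise.
\end{proposition}

\begin{thebibliography}{99}

\bibitem{Anand25}
A.~Anand, V.~Cohen-Addad, T.~d'Orsi, A.~Gupta, E.~Lee, D.~Panigrahi, and S.~Peng.
\newblock Complexity of local search for {CSP}s parameterized by constraint
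difference.
\newblock In {\em IPEC 2025}. arXiv:2512.03275.

\bibitem{Bulatov17}
A.~Bulatov.
\newblock A dichotomy theorem for nonuniform {CSP}s.
\newblock In {\em FOCS 2017}, pages 319--330.

\bibitem{BM14}
A.~Bulatov and D.~Marx.
\newblock Constraint satisfaction parameterized by solution size.
\newblock {\em SIAM Journal on Computing}, 43(2):573--616, 2014.

\bibitem{CHKX06}
J.~Chen, X.~Huang, I.~Kanj, and G.~Xia.
\newblock Strong computational lower bounds via parameterized complexity.
\newblock {\em Journal of Computer and System Sciences}, 72(8):1346--1367, 2006.

\bibitem{Cygan15}
M.~Cygan, F.~Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk,
M.~Pilipczuk, and S.~Saurabh.
\newblock {\em Parameterized Algorithms}.
\newblock Springer, 2015.

\bibitem{FFLRSV12}
M.~Fellows, F.~Fomin, D.~Lokshtanov, F.~Rosamond, S.~Saurabh, and Y.~Villanger.
\newblock Local search: Is brute-force avoidable?
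\newblock {\em Journal of Computer and System Sciences}, 78(3):707--719, 2012.

\bibitem{Freuder91}
E.~Freuder.
\newblock Eliminating interchangeable values in constraint satisfaction problems.
\newblock In {\em AAAI 1991}, pages 227--233.

\bibitem{GKOSS12}
S.~Gaspers, E.~J. Kim, S.~Ordyniak, S.~Saurabh, and S.~Szeider.
\newblock Don't be strict in local search!
\newblock In {\em AAAI 2012}. arXiv:1208.1688.

\bibitem{JCG99}
P.~Jeavons, D.~Cohen, and M.~Gyssens.
\newblock How to determine the expressive power of constraints.
\newblock {\em Constraints}, 4(2):113--131, 1999.

\bibitem{JKN08}
P.~Jonsson, F.~Kuivinen, and G.~Nordh.
\newblock {\sc Max Ones} generalized to larger domains.
\newblock {\em SIAM Journal on Computing}, 38(1):329--365, 2008.

\bibitem{KM26}
C.~Komusiewicz and N.~Morawietz.
\newblock Parameterized local search for vertex cover: When only the search radius
is crucial.
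\newblock arXiv:2605.07941, 2026.

\bibitem{KM12}
A.~Krokhin and D.~Marx.
\newblock On the hardness of losing weight.
\newblock {\em ACM Transactions on Algorithms}, 8(2), Article 19, 2012.
\newblock Conference version in {\em ICALP 2008}; arXiv:1711.03894.

\bibitem{LW18}
V.~Lagerkvist and M.~Wahlstr\"om.
\newblock Which {NP}-hard {SAT} and {CSP} problems admit exponentially improved
algorithms?
\newblock arXiv:1801.09488, 2018.

\bibitem{Marx05}
D.~Marx.
\newblock Parameterized complexity of constraint satisfaction problems.
\newblock {\em Computational Complexity}, 14:153--183, 2005.

\bibitem{Marx08}
D.~Marx.
\newblock Searching the $k$-change neighborhood for {TSP} is {W}[1]-hard.
\newblock {\em Operations Research Letters}, 36:31--36, 2008.

\bibitem{Schaefer78}
T.~J. Schaefer.
\newblock The complexity of satisfiability problems.
\newblock In {\em STOC 1978}, pages 216--226.

\bibitem{Szeider11}
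S.~Szeider.
\newblock The parameterized complexity of $k$-flip local search for {SAT} and
{MAX SAT}.
\newblock {\em Discrete Optimization}, 8(1):139--145, 2011.

\bibitem{Uppman13}
H.~Uppman.
\newblock Three-element {M}in-{S}ol and conservative {M}in-{C}ost-{H}om.
\newblock arXiv:1301.0027, 2013.

\bibitem{Zhuk20}
D.~Zhuk.
\newblock A proof of the {CSP} dichotomy conjecture.
\newblock {\em Journal of the ACM}, 67(5), Article 30, 2020.

\end{thebibliography}

\appendix

\section*{Appendix}

\begin{proof}[of Proposition~\ref{prop:boolean}]
Both classes are convex by the examples in Section~\ref{sec:prelim}. Suppose that
$R_1\in\Gamma$ is not Horn and $R_2\in\Gamma$ is not flip separable. Then $R_1$ is
not closed under changing ones to zeros, so no value is replaceable in $\{0,1\}$.
By Lemma~\ref{lem:replace}, variables can be pinned to either value. We now use
the Boolean gadgets of~\cite{KM12}.

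Choose $s,s'\in R_1$ whose minimum is not in $R_1$. Apply $R_1$ with a variable $x$
at the coordinates where $s_i>s'_i$, a variable $y$ where $s_i<s'_i$, and variables
pinned to $s_i$ elsewhere. This formula allows $(x,y)=(1,0)$ and $(0,1)$, but not
$(0,0)$. If it allows $(1,1)$, it shows that the pair is not convex. Otherwise it
defines $x\ne y$.

In the latter case, choose a tuple $s\in R_2$ with flip sets $S_1\subseteq S_2$
such that $S_2\setminus S_1$ is not a flip set. Impose $x\ne x'$ and $y\ne y'$, and
apply $R_2$ as follows. At a coordinate $i\in S_1$, put $x$ if $s_i=0$ and $x'$ if
$s_i=1$. At $i\in S_2\setminus S_1$, put $y$ if $s_i=1$ and $y'$ if $s_i=0$. At all
other coordinates, put a variable pinned to $s_i$. The assignments
$(x,y)=(0,1),(1,1),(1,0),(0,0)$ flip the sets $\emptyset$, $S_1$, $S_2$ and
$S_2\setminus S_1$, respectively, so exactly the first three give solutions. Let
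$\mu$ be $2$ on $x,y$ and $1$ elsewhere. Then $w_\mu$ equals $x+y$ plus a constant.
The solution with $x=y=1$ lies between the two $\mu$-optimal ones and is heavier.
By Lemma~\ref{lem:mult}, the pair is not convex.
\qed\end{proof}

\begin{proof}[of Proposition~\ref{prop:color}]
By Theorem~\ref{thm:main}, it suffices to decide convexity. If $|D|\le2$, then
$\ne$ is rectangular. If $w$ is constant, then every solution is optimal. In both
cases the pair is convex.

Otherwise, choose distinct colors $a,b,c$ with $w(a)\le w(b)\le w(c)$ and
$w(a)<w(c)$. All colors are stable, because a coloring of a clique on $|D|$
vertices admits no single change. By adding pinned neighbors, we can therefore
restrict any variable to any list of colors. Take $x\in\{a,c\}$ and $y\in\{a,b\}$
with the constraint $x\ne y$. The solutions are $(a,b)$, $(c,b)$ and $(c,a)$, and
the first is optimal. If $w(a)<w(b)$, these three form a descent, and
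Corollary~\ref{cor:descent} applies.

If $w(a)=w(b)$, add a variable $z\in\{b,c\}$ with the constraint $y\ne z$. The
solutions are now $(a,b,c)$, $(c,a,b)$, $(c,a,c)$ and $(c,b,c)$. The first two are
optimal, and the third lies between them and is heavier. So the pair is not convex
in this case either.
\qed\end{proof}

\end{document}
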